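\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\sys}{\operatorname{sys}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\begin{document}

\title{Entropy and self-intersection of geodesic currents:\\ a short proof of the sharp bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Torkaman bounded the entropy of an ergodic geodesic current on a closed hyperbolic surface $X$ of genus $g$ by a function of its self-intersection number and of the systole. We give a short proof of a stronger statement: every geodesic current $C$ of length one, ergodic or not, satisfies $h_X(C)\le \pi\sqrt{(2g-2)\,i(C,C)}$. The Liouville measure gives equality. The proof uses no closed geodesics. It directly estimates the uncertainty in the next turn that a geodesic makes in a triangulation, given its earlier turns.
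\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $X$ is a closed oriented hyperbolic surface of genus $g\ge 2$. We give a short proof of Torkaman's upper bound for the entropy of a geodesic current on $X$. The proof also removes the ergodicity hypothesis, the logarithm and the systole from that bound, and it yields the optimal constant.

\paragraph{Geodesic currents.}
By a \emph{geodesic current} we mean a finite Borel measure $C$ on the unit tangent bundle $T_1(X)$ that is preserved by the geodesic flow and by $v\mapsto -v$. Its total mass is its \emph{length} $\ell_X(C)$, and $i(C,C)$ is its self-intersection number (see \S\ref{sec:currents}). When $\ell_X(C)=1$, we write $h_X(C)$ for the entropy of the geodesic flow with respect to $C$.

Torkaman \cite[Theorem~1.1]{Tor} proved that if $C$ is ergodic, $\ell_X(C)=1$ and $i(C,C)\ne0$, then
\begin{equation}\label{eq:tor}
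h_X(C)\le b_g\sqrt{i(C,C)}\;\Big|\log\frac{b_X}{\sqrt{i(C,C)}}\Big|,
\end{equation}
with $b_g\le 385(g-1)$ and $b_X\le 5974(g-1)^2/\sys(X)^2$. Here $\sys(X)$ is the systole. The same paper asks whether ergodicity can be dropped. We prove the following.

\begin{Thm}\label{thm:main}
Every geodesic current $C$ with $\ell_X(C)=1$ satisfies
$$
h_X(C)\le \pi\sqrt{(2g-2)\,i(C,C)}.
$$
Equality holds for the normalized Liouville measure.
\end{Thm}

\begin{Cor}\label{cor:tor}
Let $\ell_X(C)=1$ and $i(C,C)\neq0$, with $C$ not necessarily ergodic. Then \eqref{eq:tor} holds for all $b_g\ge\pi\sqrt{2g-2}$ and $b_X\ge 6/\sys(X)$. In particular, it holds for $b_g=385(g-1)$ and $b_X=5974(g-1)^2/\sys(X)^2$.
\end{Cor}

Fix a geodesic triangulation of $X$ with a single, generic vertex. In each triangle that it crosses, a geodesic turns either left or right. Two geodesics that cross an edge in the same direction form an \emph{inversion} if the one that arrives from further left turns right next, while the other turns left. Let $\inv(C)$ be the total measure of the inversions; the precise definition is in \S\ref{sec:inv}. The proof compares $\inv(C)$ with each side of the inequality.

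\paragraph{Step 1: predicting the next turn.}
If inversions are rare, then geodesics that arrive from the left of some threshold mostly turn left, and the others mostly turn right. So the past nearly determines the next turn, and the entropy is small. In \S\ref{sec:entropy} we obtain the following from a one-variable inequality.

\begin{Thm}\label{thm:entropy}
If $\ell_X(C)=1$, then $h_X(C)\le 2\pi\sqrt{(2g-1)\inv(C)}$.
\end{Thm}

\paragraph{Step 2: counting inversions.}
The two geodesics of an inversion must cross, and the crossing determines the inversion. This leads to the following bound, proved in \S\ref{sec:inv}.

\begin{Thm}\label{thm:inv}
Every geodesic current satisfies $\inv(C)\le \frac14\, i(C,C)$.
\end{Thm}

The two steps give Theorem~\ref{thm:main} with $2g-1$ in place of $2g-2$, which already implies \eqref{eq:tor}. Passing to finite covers then gives the optimal constant.

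\paragraph{Question.}
Suppose that equality holds in Theorem~\ref{thm:main} and $i(C,C)>0$. Must $C$ be a multiple of the Liouville current of some hyperbolic metric on the surface?

\paragraph{Notes and references.}
The proof in \cite{Tor} has two parts. One bounds $h_X(C)$ by the growth rate of closed geodesics with few self-intersections \cite[Theorem~1.2]{Tor}. It uses Katok's entropy formula, the ergodic theorem, the closing lemma and the continuity of $i$. The other part counts those closed geodesics. Parlier \cite[Corollary~1.3]{Par} has since improved the count. Combined with the first part, his estimate gives $h_X(C)\le\pi\sqrt{2(2g-1)\,i(C,C)}$ for ergodic $C$.

The combinatorial ideas below have precedents in both papers. Torkaman orders the strands on an edge by their itineraries. Parlier, whose work is the closest to ours, encodes a curve by binary words on a trivalent graph, bounds their inversions by the number of crossings, and counts the words by integer partitions. Theorem~\ref{thm:inv} and Lemma~\ref{lem:bit} are analogues for measures of \cite[Lemmas~3.4 and~3.6]{Par}. Detecting crossings from itineraries goes back to Birman--Series \cite{BS} and Cohen--Lustig \cite{CL}. Lemma~\ref{lem:bit} is a continuous form of the classical bound $\exp(\pi\sqrt{2k/3})$ for the number of partitions of $k$; compare Vershik \cite{Ver}. Related square-root bounds for curves were obtained from circle packings by Aougab--Souto \cite{AS} and Hubard--Parlier \cite{HP}.

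What is new here is to apply the combinatorics to the current itself, through conditional entropy. This removes the whole passage to closed geodesics, which is where ergodicity was used. It also removes the comparison of combinatorial and hyperbolic length, and the reconstruction of a curve from its words, which both counts require. From entropy theory we need only the classical formulas of Abramov and Kolmogorov--Sinai.

\section{Geodesic currents}\label{sec:currents}

We fix notation and recall two standard facts. The basic reference is \cite{Bon}.

Write $X=\HH/\Gamma$, and let $\cG$ be the space of oriented geodesics in $\HH$. The lift of a current $C$ to $T_1(\HH)$ has the form $\mu\times dt$, where $dt$ is arclength and $\mu$ is a measure on $\cG$. The measure $\mu$ is invariant under $\Gamma$ and under the reversal of orientation $\alpha\mapsto\bar\alpha$. It gives finite mass to the set of geodesics that meet a given compact set.

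\paragraph{Intersection number.}
Let $\cD\subset\cG\times\cG$ be the set of ordered pairs of geodesics that cross transversally. The group $\Gamma$ acts freely and properly discontinuously on $\cD$. For a $\Gamma$-invariant Borel set $A\subset\cD$, let $|A|$ be the $(\mu\times\mu)$-measure of any Borel fundamental domain for $A$. By definition,
$$
i(C,C)=|\cD|.
$$
For a primitive closed geodesic this is twice the number of its self-crossings.

\paragraph{Liouville measure.}
The Liouville current $L_X$ satisfies $i(L_X,L_X)=\ell_X(L_X)=\pi^2(2g-2)$ \cite{Bon}. After scaling to length one, it has self-intersection number $1/(\pi^2(2g-2))$ and entropy $1$. This is the equality case of Theorem~\ref{thm:main}.

\paragraph{Systole.}
The following bounds are used only to deduce Corollary~\ref{cor:tor}. If $\ell_X(C)=1$, then
\begin{equation}\label{eq:sys}
i(C,C)\le 4/\sys(X)^2\qquad\text{and}\qquad \sys(X)\le4\sqrt{g-1}.
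\end{equation}
To see this, put $r=\sys(X)/2$. Two half-open geodesic segments of length $r$ in $X$ cross at most once, since two crossings would produce an essential loop shorter than $2r$. If their initial vectors are chosen independently according to $C$, the expected number of crossings is $r^2\,i(C,C)$. This gives the first bound, which is \cite[Proposition~2.4]{Tor2}. The second holds because $X$ has area $4\pi(g-1)$ and contains an embedded open disk of radius $r$, whose area is at least $\pi r^2$.

\section{Counting inversions}\label{sec:inv}

This section contains the definition of $\inv(C)$ and the proof of Theorem~\ref{thm:inv}.

\paragraph{Triangulation.}
Each geodesic has zero area. By Fubini's theorem, we can therefore choose $o\in\HH$ so that the geodesics through $o$ form a $\mu$-null set. The geodesics that meet the orbit $\Gamma o$ then form a null set as well, and we discard them from now on.

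Take a $\Gamma$-invariant geodesic triangulation of $\HH$ with vertex set $\Gamma o$. For example, take the Delaunay tessellation of $\Gamma o$, whose cells are compact convex polygons, and subdivide the cells equivariantly by diagonals. The quotient triangulation of $X$ has one vertex, so by Euler's formula it has $6g-3$ edges.

A \emph{gate} is an edge in $\HH$ together with a direction in which to cross it. The group $\Gamma$ acts freely on the gates, with $12g-6$ orbits. Let $\cE$ be a set of representatives of these orbits. For any gate $e$, let $\cG_e$ be the set of geodesics that cross $e$ in the given direction. Note that $\mu(\cG_e)<\infty$.

\paragraph{Symbolic coding by turns.}
A geodesic that crosses a triangle separates one vertex from the other two. It \emph{turns left} if this vertex is on its left, and it \emph{turns right} otherwise. Thus a geodesic that turns left misses a side lying entirely on its right, and vice versa. Given the turn, the entry side and the exit side determine each other.

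Fix a gate $e$ and let $\alpha\in\cG_e$. Let $(\Delta_j)_{j\in\mathbb Z}$ be the successive triangles crossed by $\alpha$, where $\Delta_0$ is entered through $e$. Put $\sigma_j(\alpha)=0$ if $\alpha$ turns left in $\Delta_j$, and $\sigma_j(\alpha)=1$ if it turns right. We record the past turns in the real number
$$
x(\alpha)=\sum_{j\ge1}3^{-j}\sigma_{-j}(\alpha).
$$
Then $x(\alpha)=x(\beta)$ if and only if all past turns of $\alpha$ and $\beta$ agree. Also, $x(\alpha)<x(\beta)$ if and only if, at the most recent past turn where they differ, $\alpha$ turned left and $\beta$ turned right.

The set of \emph{inversions} at $e$ is
$$
K_e=\{(\alpha,\beta)\in\cG_e\times\cG_e:\ x(\alpha)<x(\beta),\ \ \sigma_0(\alpha)=1,\ \ \sigma_0(\beta)=0\},
$$
and we define
$$
\inv(C)=\sum_{e\in\cE}(\mu\times\mu)(K_e).
$$

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.2]
\draw (0,0)--(1.6,1.3)--(4,1.3)--(6.4,0)--(4.6,-1.3)--(1.9,-1.3)--cycle;
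\draw (1.6,1.3)--(1.9,-1.3)--(4,1.3);
\draw[line width=1.6pt] (4,1.3)--(4.6,-1.3);
\draw[->,dashed,thick] (-0.2,0.6) node[left]{$\alpha$} -- (6.8,-1);
\draw[->,dashed,thick] (-0.2,-0.6) node[left]{$\beta$} -- (6.8,1);
\fill (2.425,0) circle (1.5pt);
\node at (2.425,0.25) {$z$};
\node at (0.9,0) {\small $\Delta_{-n}$};
\node at (5.3,0) {\small $\Delta_0$};
\node at (4.08,0) {$e$};
\end{tikzpicture}
\caption{An inversion at the gate $e$ forces a crossing. Here $n=3$.}
\label{fig:strip}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Let $(\alpha,\beta)\in K_e$, and let $n\ge1$ be the least integer with $\sigma_{-n}(\alpha)\ne\sigma_{-n}(\beta)$. Both geodesics run through the same triangles $\Delta_{-n},\dots,\Delta_0$; see Figure~\ref{fig:strip}.

\emph{The geodesics cross.} In $\Delta_{-n}$ they have the same exit side and opposite turns, so $\alpha$ enters through the side that $\beta$ misses. Since $\beta$ turns right there, this side lies to the left of $\beta$. In $\Delta_0$ they have the same entry side and opposite turns, so $\alpha$ exits through the side that $\beta$ misses. Since $\beta$ turns left there, this side lies to the right of $\beta$. Hence $\alpha$ crosses $\beta$ from left to right, at a point $z$ strictly between its entry into $\Delta_{-n}$ and its exit from $\Delta_0$.

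\emph{The pair determines the gate.} The point $z$ is the only common point of $\alpha$ and $\beta$. If we follow both geodesics forward from $z$, then $\Delta_0$ is the first triangle that they exit through different sides, and $e$ is the gate through which they entered it.

So the sets $K_e$, as $e$ runs over all gates in $\HH$, are pairwise disjoint subsets of $\cD$. Their union $K$ is $\Gamma$-invariant and has $\bigcup_{e\in\cE}K_e$ as a fundamental domain. Therefore
\begin{equation}\label{eq:weak}
\inv(C)=|K|\le|\cD|=i(C,C).
\end{equation}

\emph{The factor $\frac14$.} Let $\cD'\subset\cD$ consist of the pairs whose crossing point lies either on an edge that both geodesics cross in the same direction, or in the interior of a triangle in which they have the same entry side or the same exit side. The position of $z$ shows that $K\subset\cD'$. The map $(\alpha,\beta)\mapsto(\beta,\alpha)$ preserves $\cD'$, and it sends $K$ into the complement of $K$, because $\beta$ crosses $\alpha$ from right to left. The map $(\alpha,\beta)\mapsto(\alpha,\bar\beta)$ sends $\cD'$ into $\cD\setminus\cD'$, because it reverses the direction in which $\beta$ crosses each edge and exchanges its entry and exit sides in each triangle. Both maps preserve $\mu\times\mu$ and commute with $\Gamma$. Hence $4|K|\le2|\cD'|\le|\cD|$.
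\end{proof}

\section{Measure-theoretic entropy}\label{sec:entropy}

We now prove Theorem~\ref{thm:entropy}, and then deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:tor}.

\paragraph{Entropy.}
For a finite measure $\nu$, we write $H_\nu(\,\cdot\mid\cdot\,)$ for the conditional entropy with respect to the normalized measure, multiplied by the total mass of $\nu$. It is zero if $\nu=0$. In particular, if $\sigma$ takes values in $\{0,1\}$ and $P(x)$ is the conditional probability that $\sigma=0$ given $x$, then
$$
H_\nu(\sigma\mid x)=\int\eta(P(x))\,d\nu,\qquad\text{where }\ \eta(u)=-u\log u-(1-u)\log(1-u).
$$

Let $R$ be a Borel automorphism of a standard Borel space $\Sigma$ that preserves a finite measure $\nu\neq0$. Let $h(R)$ be its entropy with respect to $\nu/\nu(\Sigma)$. We use two classical formulas, neither of which requires ergodicity.
\begin{itemize}
\item \textbf{Abramov} \cite{Ab2}. Let $\tau>0$ be a Borel function with $\int\tau\,d\nu=1$. Then the special flow over $R$ with roof function $\tau$ has entropy $\nu(\Sigma)\,h(R)$ with respect to $\nu\times dt$. (See also Remark~\ref{rem:roof}.)
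\item \textbf{Kolmogorov--Sinai} \cite[Chapter~4]{Wal}. Let $\omega$ be a Borel map from $\Sigma$ to a finite set, such that each $v\in\Sigma$ is determined by the sequence $(\omega(R^jv))_{j\in\mathbb Z}$. Then
$$
\nu(\Sigma)\,h(R)=H_\nu(\omega\mid\omega\circ R^{-1},\,\omega\circ R^{-2},\dots).
$$
\end{itemize}

\paragraph{Entropy of one turn.}
The next lemma is the only analytic estimate in the proof.

\begin{Lem}\label{lem:bit}
Let $(\Omega,\nu)$ be a finite measure space, and let $x\colon\Omega\to\mathbb R$ and $\sigma\colon\Omega\to\{0,1\}$ be measurable. Put
$$
k=(\nu\times\nu)\{(v,w):\ x(v)\le x(w),\ \ \sigma(v)=1,\ \ \sigma(w)=0\}.
$$
Then $H_\nu(\sigma\mid x)\le\pi\sqrt{2k/3}$.
\end{Lem}

\begin{proof}
Let $m=\nu(\Omega)$. Let $Q\colon(0,m)\to\mathbb R$ be the quantile function of $x$, which is nondecreasing and carries Lebesgue measure to $x_*\nu$. With $P$ as above, put $p=P\circ Q$ and $a=\int_0^m p(t)\,dt$. Let $u=1-p$ on $(0,a)$ and $u=p$ elsewhere. Thus $u$ is the probability of error if we guess $\sigma=0$ below the threshold $a$ and $\sigma=1$ above it. Since $s<t$ implies $Q(s)\le Q(t)$,
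$$
k\ \ge\ \iint_{s<t}(1-p(s))\,p(t)\,ds\,dt\ =\ \int_0^m t\,p(t)\,dt-\frac{a^2}{2}\ =\ \int_0^m|t-a|\,u(t)\,dt.
$$
For $0\le u\le1$ and $c\in\mathbb R$, concavity of the logarithm gives
$$
\eta(u)-cu=u\log\frac{\exp(-c)}{u}+(1-u)\log\frac1{1-u}\le\log\big(1+\exp(-c)\big).
$$
Take $c=\lambda|t-a|$ with $\lambda>0$, and integrate in $t$. Since $\eta(p)=\eta(u)$, we get
$$
H_\nu(\sigma\mid x)=\int_0^m\eta(u(t))\,dt\le\lambda k+\frac2\lambda\int_0^\infty\log\big(1+\exp(-s)\big)\,ds=\lambda k+\frac{\pi^2}{6\lambda}.
$$
The infimum of the right-hand side over $\lambda>0$ is $\pi\sqrt{2k/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Let $\Sigma\subset T_1(X)$ be the set of unit vectors that are based on an edge and whose geodesics miss the vertex. We identify $\Sigma$ with the disjoint union of the sets $\cG_e$ for $e\in\cE$, so that $e$, $\sigma_j$ and $x$ become functions on $\Sigma$. Let $\nu$ be the finite measure on $\Sigma$ that equals $\mu$ on each $\cG_e$.

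Let $R$ be the first return map of the geodesic flow to $\Sigma$, and let $\tau$ be the return time. The map $R$ is a bijection given piecewise by elements of $\Gamma$, so it preserves $\nu$. Moreover $\sigma_j=\sigma_0\circ R^j$. Up to a null set, the geodesic flow is the special flow over $R$ with roof function $\tau$, and $C=\nu\times dt$.

Put $\omega=(e,\sigma_0)$. Two geodesics in $\cG_e$ with the same turns cross the same triangles. They therefore stay a bounded distance apart, and so they coincide. Thus the Kolmogorov--Sinai formula applies to $\omega$. The past values of $\omega$ determine $x$. They also determine $e$, since a gate and a turn determine the next gate. Conditioning on less information can only increase entropy, so
\begin{equation}\label{eq:cond}
h_X(C)=H_\nu(\omega\mid\omega\circ R^{-1},\omega\circ R^{-2},\dots)\le H_\nu(\omega\mid e,x)=\sum_{e\in\cE}H_{\mu|_{\cG_e}}(\sigma_0\mid x).
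\end{equation}

We apply Lemma~\ref{lem:bit} to each term. The pairs counted by $k$ are those in $K_e$, together with some pairs from the set
$$
W=\{(v,w)\in\Sigma\times\Sigma:\ x(v)=x(w),\ \ \sigma_0(v)\ne\sigma_0(w)\}.
$$
No point of $W$ ever returns to $W$ under $R\times R$, because at all later times the two pasts differ. By Poincar\'e recurrence, $(\nu\times\nu)(W)=0$. Hence $k=(\mu\times\mu)(K_e)$. Now \eqref{eq:cond} and the Cauchy--Schwarz inequality give
\[
h_X(C)\le\sum_{e\in\cE}\pi\sqrt{\tfrac23\,(\mu\times\mu)(K_e)}\le\pi\sqrt{\tfrac23\,(12g-6)\inv(C)}=2\pi\sqrt{(2g-1)\inv(C)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorems~\ref{thm:entropy} and~\ref{thm:inv} give
\begin{equation}\label{eq:almost}
h_X(C)\le\pi\sqrt{(2g-1)\,i(C,C)}.
\end{equation}
Since $\Gamma$ surjects onto $\mathbb Z$, the surface $X$ has a connected cover $X'$ of any degree $d\ge1$. Its genus $g'$ satisfies $2g'-1=d(2g-2)+1$. The measure $\mu/d$ defines a current $C'$ on $X'$ with $\ell_{X'}(C')=1$ and $i(C',C')=i(C,C)/d$. The covering map carries $C'$ to $C$, and entropy does not increase under factor maps. Applying \eqref{eq:almost} on $X'$, we find
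$$
h_X(C)\le h_{X'}(C')\le\pi\sqrt{\big(2g-2+\tfrac1d\big)\,i(C,C)}.
$$
Now let $d\to\infty$. The equality case was checked in \S\ref{sec:currents}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tor}]
If $b_X\ge6/\sys(X)$, then $b_X/\sqrt{i(C,C)}\ge3$ by \eqref{eq:sys}. So the logarithm in \eqref{eq:tor} exceeds $1$, and \eqref{eq:tor} follows from Theorem~\ref{thm:main} whenever $b_g\ge\pi\sqrt{2g-2}$. Finally, $\pi\sqrt{2g-2}\le385(g-1)$, and \eqref{eq:sys} gives
\[
\frac{6}{\sys(X)}\le\frac{24\sqrt{g-1}}{\sys(X)^2}\le\frac{5974(g-1)^2}{\sys(X)^2}.\qedhere
\]
\end{proof}

\begin{Remark}
The factor $\frac14$ in Theorem~\ref{thm:inv} and the passage to covers serve only to make the constant optimal. Theorem~\ref{thm:entropy} and \eqref{eq:weak} already give \eqref{eq:tor} with $b_g=2\pi\sqrt{2g-1}\le 385(g-1)$.
\end{Remark}

\begin{Remark}\label{rem:roof}
Abramov's formula is sometimes stated only for $\inf\tau>0$. The case we use reduces to that one. There is an $N$ such that every geodesic segment of length $1$ in $\HH$ meets at most $N$ triangles. So every $R$-orbit visits $\Sigma'=\{\tau\ge1/N\}$ at least once in every $N$ steps. The flow is then also a special flow over the induced map $R'$ on $\Sigma'$, with roof function at least $1/N$. The formula for induced maps \cite{Ab1} gives $\nu(\Sigma')\,h(R')=\nu(\Sigma)\,h(R)$.
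\end{Remark}

\end{document}
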